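\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\nc}{\mathbb{C}}
\newcommand{\nq}{\mathbb{Q}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\bg}{\mathcal{B}G}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cor}[1]{\langle #1\rangle}
\newcommand{\ccor}[1]{\langle\langle #1\rangle\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Orbifold quantum cohomology of $\bg$ by a dimension count]
{Orbifold quantum cohomology of $\bg$\\ by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
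\subjclass[2020]{Primary: 14N35. Secondary: 14H10, 20C15, 37K10}

\begin{abstract}
We give a short proof of the theorem of Jarvis and Kimura that commuting
Virasoro algebras annihilate and determine the partition function of the
classifying stack of a finite group. The Witten--Kontsevich theorem is not
assumed. We deduce it from the vanishing, for reasons of dimension, of some
integrals over stable maps to an orbifold line.
\end{abstract}

\maketitle

\section{Introduction}

W.~Chen and Y.~Ruan \cite{CR} extended Gromov--Witten theory to orbifolds,
and T.~Jarvis and T.~Kimura \cite{JK} solved the resulting theory for the
classifying stack $\bg$ of a finite group. They showed that it is a
cohomological field theory on the center of the group algebra, and that its
potential splits into $r$ rescaled copies of the potential of a point, where
$r$ is the number of conjugacy classes. Their main result is that $r$
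commuting copies of half of the Virasoro algebra annihilate the partition
function and determine it. The Virasoro conjecture \cite{EHX} for $\bg$
follows, and the potential solves $r$ commuting KdV hierarchies.

Our aim is a simpler proof of this result (Theorem~\ref{main}) and of the
statements that accompany it (Theorem~\ref{cohft} and
Propositions~\ref{split} and~\ref{kdvG}). The passage from $G$ to the
trivial group takes one application of Schur's lemma, which replaces the
cutting bijections and the induction over degenerations in \cite{JK}. The
real difficulty lies in the trivial group, where the result is the
Witten--Kontsevich theorem \cite{Wi,Ko}. That theorem is quoted in
\cite{JK}. Here it is proved.

The proof uses stable maps to a projective line with one orbifold point.
Certain equivariant integrals over these maps have negative degree, and so
vanish. Localization identifies them with coefficients of second derivatives
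of the potential of a point, after a substitution of variables. We never
compute this substitution. Its existence shows that the KdV equation needs
to be checked only in degree at most two, where it amounts to
$\cor{\tau_0^3}_0=1$ and $\cor{\tau_1}_1=1/24$. Formal algebra then leads
from the KdV equation to the Virasoro constraints.

Earlier proofs for the point pass through a second theory: ribbon graphs and
matrix integrals \cite{Ko,Ya}, hyperbolic surfaces \cite{Mi}, double
ramification cycles \cite{AHS,BLS}, or Hurwitz numbers \cite{KL,Ka,MZ}. The
last group is probably the simplest. It requires the ELSV formula
\cite{ELSV}, the KP or cut-and-join equation for Hurwitz numbers, and an
explicit change of variables. We need none of the three. They are replaced
by one localization, of the kind that is commonly used to prove the ELSV
formula alone. (The recent preprint \cite{LW} announces the Virasoro
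conjecture for all smooth projective varieties, by a long argument in
derived geometry. We do not use it.)

The work closest to ours is the \emph{master relation} of Blot, Sauvaget and
Shadrin \cite{BSS}, from which Blot, Lewa\'nski and Shadrin \cite{BLS}
deduce Witten's conjecture. The idea of bounding the degree of a sum over
star-shaped graphs by localization is theirs. They work with relative maps,
and the rays of their stars carry double ramification cycles. What we add is
that an orbifold point can replace the relative divisor, and that the rays
can then be left unevaluated. The arguments of Sections~\ref{sec:bg}
and~\ref{sec:vir} are classical in substance. We give them in full and
credit them where they occur.

\subsection{Conventions and notation}

We work over $\nc$. The conjugacy class of $\gamma\in G$ is
$[\![\gamma]\!]$, and $Z\nc[G]$ is the center of the group algebra. The
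correlators of a point are
$\cor{\tau_{a_1}\cdots\tau_{a_n}}_g=\int_{\M_{g,n}}\prod_i\psi_i^{a_i}$.
They are zero unless $2g-2+n>0$ and $\sum a_i=3g-3+n$. We put $(-1)!!=1$.

Besides the construction of the moduli stacks and their virtual classes, we
quote the virtual localization formula, Mumford's relation for the Hodge
bundle, the string and dilaton equations, and the commutation relations of
the Virasoro operators. Each is stated where it is needed.

\section{Orbifold stable maps into $\bg$}\label{sec:bg}

\subsection{The stack}

By \cite[\S3]{ACV}, the stack $\M_{g,n}(\bg)$ of orbifold stable maps is
smooth of dimension $3g-3+n$, and the morphism
$\pi:\M_{g,n}(\bg)\to\M_{g,n}$ is flat, proper and quasi-finite. Its fiber
over a smooth pointed curve is the groupoid of principal $G$-bundles on the
punctured curve.

The state space $\ch$ has a basis $e_{[\![\gamma]\!]}$ indexed by the
conjugacy classes. The class $ev_i^*e_{[\![\gamma]\!]}$ is the locally
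constant function that equals $1$ where the $i$th holonomy lies in
$[\![\gamma]\!]$, and $0$ elsewhere. As in \cite{JK}, we set
\[
\Lambda^G_{g,n}(v_1,\dots,v_n)=\pi_*\prod_i ev_i^*v_i\in H^0(\M_{g,n})=\nc,
\]
and define the correlators with the $\psi$ classes pulled back by $\pi$. The
projection formula gives
\begin{equation}\label{proj}
\cor{\tau_{a_1}(v_1)\cdots\tau_{a_n}(v_n)}^G_g
=\Lambda^G_{g,n}(v_1,\dots,v_n)\,\cor{\tau_{a_1}\cdots\tau_{a_n}}_g .
\end{equation}

\subsection{Cohomological field theory}

Identify the vector space $\ch$ with $Z\nc[G]$ by sending
$e_{[\![\gamma]\!]}$ to the sum of the elements of $[\![\gamma]\!]$. Let
$\chi_1,\dots,\chi_r$ be the irreducible characters and $f_1,\dots,f_r$ the
corresponding central idempotents. Write $v=\sum_\alpha v^\alpha f_\alpha$,
so that $v$ acts in the $\alpha$th representation by the scalar $v^\alpha$.
Put $\nu_\alpha=(\chi_\alpha(1)/|G|)^2$.

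The following formula and its proof go back to Frobenius and Mednykh
\cite{Fr,Me}.

\begin{prop}\label{count}
We have
$\Lambda^G_{g,n}(v_1,\dots,v_n)
=\sum_\alpha\nu_\alpha^{1-g}\,v_1^\alpha\cdots v_n^\alpha$.
\end{prop}

\begin{proof}
Let $v_j=e_{[\![\gamma_j]\!]}$. The left side is the degree of $\pi$ on the
locus with these holonomies. This is $1/|G|$ times the number of solutions
in $G$ of
$\prod_{i=1}^g[\xi_i,\zeta_i]\prod_{j=1}^n\sigma_j=1$ with
$\sigma_j\in[\![\gamma_j]\!]$. It therefore equals
$\varepsilon(K^gv_1\cdots v_n)$, where $K=\sum_{\xi,\zeta}[\xi,\zeta]$ is
central and $\varepsilon$ is $1/|G|$ times the coefficient of the identity.

Taking the trace in the regular representation shows that
$\varepsilon(v)=\sum_\alpha\nu_\alpha v^\alpha$ for central $v$. By Schur's
lemma, $\sum_\xi\xi\zeta\xi^{-1}$ acts in the $\alpha$th representation by
$|G|\chi_\alpha(\zeta)/\chi_\alpha(1)$. Hence
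\[
K^\alpha=\frac{\chi_\alpha(K)}{\chi_\alpha(1)}
=\frac{|G|}{\chi_\alpha(1)^2}\sum_\zeta
\chi_\alpha(\zeta)\chi_\alpha(\zeta^{-1})=\nu_\alpha^{-1}.\qedhere
\]
\end{proof}

\begin{thm}\label{cohft}
With the metric $\eta(v,v')=\Lambda^G_{0,3}(v,v',1)$, the classes
$\Lambda^G_{g,n}$ form a cohomological field theory with flat identity
$1=e_{[\![1]\!]}$. Its Frobenius algebra is $Z\nc[G]$ with the metric
$\varepsilon(vv')$.
\end{thm}

\begin{proof}
We have $\eta(v,v')=\varepsilon(vv')$ and
$\Lambda^G_{0,3}(v,v',v'')=\eta(vv',v'')$, which identifies the algebra. The
inverse metric is $\sum_\alpha\nu_\alpha^{-1}f_\alpha\otimes f_\alpha$. By
Proposition~\ref{count}, the two gluing axioms read
$\nu_\alpha^{1-g_1}\nu_\alpha^{-1}\nu_\alpha^{1-g_2}=\nu_\alpha^{1-g_1-g_2}$
and $\nu_\alpha^{1-(g-1)}\nu_\alpha^{-1}=\nu_\alpha^{1-g}$. Symmetry is
clear, and the identity is flat because all of its coordinates equal $1$.
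\end{proof}

\subsection{The potential function}

Let $u_a^\alpha$ be the variable dual to $\tau_a(f_\alpha)$, and put
\[
\Phi^G=\sum_g\lambda^{2g-2}
\Big\langle\exp\sum_{a,\alpha}u_a^\alpha\tau_a(f_\alpha)\Big\rangle^G_g,
\qquad Z^G=\exp\Phi^G .
\]
For the trivial group we write $\Phi(\mathbf t;\lambda^2)$ and $Z$, with
variables $t_0,t_1,\dots$.

\begin{prop}\label{split}
Let $\tu_a^\alpha=\nu_\alpha^{(1-a)/3}u_a^\alpha$. Then
\[
\Phi^G=\sum_\alpha\Phi(\bu^\alpha;\lambda^2/\nu_\alpha)
=\sum_\alpha\Phi(\widetilde\bu^\alpha;\lambda^2).
\]
\end{prop}

\begin{proof}
The first equality is \eqref{proj} together with Proposition~\ref{count}.
The second holds because $\sum_i(1-a_i)/3=1-g$ in every nonzero correlator.
\end{proof}

\section{Stable maps into an orbifold line and the KdV equation}

\subsection{The potential of a point}

Put $\eps=\lambda^2$ and $F=\eps\Phi$. Give $\eps$ and every $t_a$ degree
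one, and let $\ca$ be the completion of $\nq[\eps,t_0,t_1,\dots]$ with
respect to degree. Then $F\in\ca$. We write $\p_a=\p/\p t_a$, use a prime
for $\p_0$, and set
\[
X=\sum_{a\ge0}t_{a+1}\p_a,\qquad R_a=\p_aF',\qquad U=R_0,\qquad R_{-1}=1 .
\]
The string and dilaton equations \cite{Wi}, which include the values
$\cor{\tau_0^3}_0=1$ and $\cor{\tau_1}_1=1/24$, are
\begin{align}
F'&=XF+\tfrac12t_0^2,\label{string}\\
\p_1F&=\Big(2\eps\p_\eps+\sum_at_a\p_a-2\Big)F+\tfrac{\eps}{24}.
\label{dilaton}
\end{align}
Since $X$ commutes with $\p_0$, the first gives $U'=XU+1$ and $U''=X^2U$.

\subsection{The stack}

Fix an integer $N\ge2$, and let $P$ be the projective line with an orbifold
point of order $N$ at $\infty$. Let $\nc^*$ act on $P$ with tangent weight
$w$ at $0$. The ideal sheaf $\ci$ of the point $0$ is pulled back from
$\mathcal O_{\mathbb P^1}(-1)$. It has weight $-w$ at $0$ and weight zero at
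$\infty$.

Let $\bb=(b_1,\dots,b_n)$ be a nonempty list of positive integers with sum
$d=|\bb|<N$. Let $\M$ be the stack of genus-$g$ orbifold stable maps
$f:C\to P$ of degree $d$, with two untwisted markings $x,y$ and $n$ twisted
markings at which $f^*TP$ has ages $b_i/N$. It is proper and carries a
virtual class \cite{AGV}. As $f^*TP$ has degree $d+d/N$, Riemann--Roch gives
$\chi(f^*TP)=1-g+d$. The virtual dimension is therefore
\[
(3g-3+n+2)+(1-g+d)=2g+n+d .
\]
Since $C$ is connected and $d>0$, we have $H^0(C,f^*\ci)=0$. So the spaces
$H^1(C,f^*\ci)$ form an equivariant vector bundle $\mathbb V$ of rank
$g-1+d$. The equivariant integral
\[
I_{g,a}(\bb)=\int_{[\M]^{\mathrm{vir}}}
e(\mathbb V)\;ev_x^*[0]\;ev_y^*[0]\;\psi_y^a
\]
is a polynomial in $w$, homogeneous of degree $a+1-g-n$. Hence
\begin{equation}\label{vanish}
I_{g,a}(\bb)=0\qquad\text{if } g+n>a+1 .
\end{equation}

\subsection{Localization}

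We use the virtual localization formula \cite{GP} in its form for toric
orbifolds \cite{Liu}; see \cite{JPT} for the target $P$. It expresses an
integral over $\M$ as a sum over connected bipartite graphs. A vertex is a
connected component of $f^{-1}(0)$ or $f^{-1}(\infty)$, labeled by its genus
and its markings. An edge is a rational curve that covers $P$, totally
ramified over $0$ and $\infty$, and is labeled by its degree.

Each graph is weighted by the inverse of its number of automorphisms. It
contributes the integral, over the product of the moduli spaces of its
vertices, of the restricted integrand times one factor for each edge and one
for each vertex. We need only the following facts about these factors.
\begin{itemize}
\item The factor of an edge depends only on its degree. That of a vertex
depends only on the point under it, its labels, and the degrees of its edges.
\item The factor of an edge, and that of a vertex which is a single marked
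point, are nonzero rational multiples of powers of $w$.
\item A stable vertex over $0$, with Hodge bundle $\mathbb E$ and edges of
degrees $d_1,\dots,d_l$, has the factor
$w^{l-1}e(\mathbb E^\vee\otimes w)\prod_j(w/d_j-\psi_j)^{-1}$.
\end{itemize}
We also use Mumford's relation \cite{Mu}, which says that in genus $h$
\begin{equation}\label{mumford}
e(\mathbb E^\vee\otimes w)\,e(\mathbb E^\vee\otimes(-w))=(-1)^hw^{2h}.
\end{equation}

Let $\ca_N$ be the quotient of $\nq[[\eps]][p_1,\dots,p_{N-1}]$ by the
monomials $p_{\bb}=p_{b_1}\cdots p_{b_n}$ with $|\bb|\ge N$. Again $\eps$ and
every $p_b$ have degree one. The derivation
$\theta=\sum_b b\,p_b\,\p/\p p_b$ of $\ca_N$ preserves degree.

\begin{lm}\label{subst}
There is a continuous homomorphism $\sigma:\ca\to\ca_N$ of
$\nq[[\eps]]$-algebras with the following properties.
\begin{enumerate}
\item There are nonzero numbers $c_b$ such that, for every $k$, the series
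$\sigma(t_k)$ is $\sum_b b^kc_bp_b$ plus terms of degree at least two.
\item $\sigma X=\theta\sigma$.
\item $\sigma(U)$ has degree at most one, and $\sigma(R_1)$ has degree at
most two.
\end{enumerate}
\end{lm}

\begin{proof}
We localize $I_{g,a}(\bb)$. On the fixed locus of a graph, the normalization
sequence gives, in equivariant K-theory,
\[
\mathbb V=\sum_{v}\big(\mathbb E_v^\vee+(l_v-1)\mathcal O\big)\otimes
\ci_{f(v)}+\sum_{e}H^1(C_e,f^*\ci).
\]
Here $l_v\ge1$ is the number of edges at $v$, and $\mathbb E_v=0$ if $v$ is a
point. The summand of an edge of degree $d_e$ has the nonzero weights
$-jw/d_e$, where $0<j<d_e$.

Since $\ci_\infty$ has weight zero, $e(\mathbb V)$ vanishes unless every
vertex over $\infty$ has exactly one edge. Thus only stars contribute. A star
has one vertex over $0$, its \emph{center}, and $l\ge1$ \emph{rays}, each
made of an edge and a vertex over $\infty$. The classes $ev_x^*[0]$ and
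$ev_y^*[0]$ force $x$ and $y$ to lie on the center, which is therefore stable.

Suppose that the $j$th ray has degree $d_j$ and genus $g_j$, and carries the
sublist $\bb_j$ of twisted markings. On this ray, the degree of $f^*TP$ is
congruent modulo integers to the sum of the ages. Hence
$d_j\equiv|\bb_j|\pmod N$. Both numbers lie in $[0,N)$, so $d_j=|\bb_j|$. In
particular, every ray carries a marking. The stars therefore have no
automorphisms, and are indexed by the partitions of $\{1,\dots,n\}$ into $l$
nonempty blocks, together with genera satisfying $h+g_1+\dots+g_l=g$.

Set $w=1$. The center receives the factor
$(-1)^{l-1}e(\mathbb E^\vee\otimes(-w))$ from $\mathbb V$. By
\eqref{mumford}, its total contribution is
\[
(-1)^{h+l-1}\int_{\M_{h,l+2}}\psi_y^a\prod_{j=1}^l\frac{d_j}{1-d_j\psi_j}.
\]
The $j$th ray contributes a rational number that depends only on $g_j$ and
$\bb_j$, since $N$ is fixed. Let $Y_{g_j}(\bb_j)$ be this number multiplied
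by $(-1)^{g_j+1}d_j$. Then
\begin{equation}\label{stars}
(-1)^{g+1}I_{g,a}(\bb)=\sum_{\text{stars}}\ \prod_{j=1}^lY_{g_j}(\bb_j)
\int_{\M_{h,l+2}}\frac{\psi_y^a}{\prod_j(1-|\bb_j|\psi_j)} .
\end{equation}
A ray of genus zero with a single marking has no contracted component. Its
contribution is a product of nonzero factors, so $c_b=Y_0(b)$ is not zero.

Define $\sigma$ by
\[
\sigma(t_k)=\sum_{g\ge0}\sum_{n\ge1}\frac{\eps^g}{n!}
\sum_{b_1,\dots,b_n}|\bb|^k\,Y_g(\bb)\,p_{\bb}.
\]
Property (1) is clear. Property (2) holds because
$\theta\sigma(t_k)=\sigma(t_{k+1})$. For $a=0,1$ we have
$\cor{\tau_0\tau_a}_h=0$ in every genus, and \eqref{stars} says that
\[
\sigma(R_a)=\sum_{g\ge0}\sum_{n\ge1}\frac{\eps^g}{n!}
\sum_{b_1,\dots,b_n}(-1)^{g+1}I_{g,a}(\bb)\,p_{\bb}.
\]
So property (3) is \eqref{vanish}.
\end{proof}

\begin{rem}
Formula \eqref{stars} is a numerical analog of the master relation
\cite{BSS}. Twisting by $\mathcal O(-1)$ so that Mumford's relation removes
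the Hodge classes is an older device \cite{FP,LP}. So is the use of an
orbifold point of large order in place of a relative divisor \cite{JPT}.
\end{rem}

\subsection{The KdV equation}

\begin{prop}\label{kdv}
We have $R_1=\frac12U^2+\frac{\eps}{12}U''$.
\end{prop}

\begin{proof}
Let $E=R_1-\frac12U^2-\frac{\eps}{12}U''$. The dimension constraint gives
\[
U=t_0+\cdots,\qquad U''=X^2U=t_2+\cdots,\qquad
R_1=\tfrac12t_0^2+\tfrac{\eps}{12}t_2+\cdots,
\]
where the dots are terms of higher degree. The coefficients of $R_1$ are
$\cor{\tau_0^3\tau_1}_0=1$ and
$\cor{\tau_0\tau_1\tau_2}_1=2\cor{\tau_1}_1=\frac1{12}$, by \eqref{string}
and \eqref{dilaton}. So $E$ has no terms of degree at most two, and neither
has $\sigma(E)$. On the other hand, by Lemma~\ref{subst},
\[
\sigma(E)=\sigma(R_1)-\tfrac12\sigma(U)^2-\tfrac{\eps}{12}\theta^2\sigma(U)
\]
has degree at most two. Hence $\sigma(E)=0$, for every $N$.

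Suppose that $E\ne0$. Its part of lowest degree, say of degree $m$, is a
polynomial $E_m$ in $\eps,t_0,\dots,t_{s-1}$ for some $s\ge1$. Choose $N>ms$
and set $p_b=0$ for $b>s$. Then no monomial of degree $m$ vanishes in
$\ca_N$, and the part of degree $m$ of $\sigma(E)$ is $E_m$ evaluated at
\[
t_k=\sum_{b=1}^sb^kc_bp_b,\qquad 0\le k<s .
\]
This linear substitution is invertible, by the Vandermonde determinant. Thus
$E_m=0$, which is a contradiction.
\end{proof}

\section{Virasoro algebras and KdV hierarchies}\label{sec:vir}

The rest of the argument is formal. It is known that the KdV, string and
dilaton equations imply the whole hierarchy \cite{Wi,KL}, and that the
hierarchy implies the Virasoro constraints \cite{DVV}. Our proof of the second
implication follows \cite{DVV}, and uses the string equation as in
\cite[\S3]{Ge}.

We will twice use the following consequence of $[\p_{a+1},X]=\p_a$. If $W$
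is a nonconstant polynomial whose variable of highest index is $t_b$, then
\begin{equation}\label{top}
\p_{b+j}X^jW=\p_bW\ne0\qquad\text{for all } j\ge0 .
\end{equation}

\subsection{The Lenard recursion}

Write $\p=\p_0$ and $\ck=\frac{\eps}{4}\p^3+2U\p+U'$.

\begin{lm}\label{lenard}
For all $a\ge0$ we have $(2a+1)R_a'=\ck R_{a-1}$.
\end{lm}

\begin{proof}
Put $B=U\p+\frac{\eps}{12}\p^3$. Applying $\p_a$ to Proposition~\ref{kdv}
gives $\p_1R_a=BR_a$, and this also holds for $a=-1$. In particular
$\p_1U=BU$. From $\ck=3B+U'-U\p$ we obtain
\begin{gather*}
[B,\ck]=UU''+\tfrac{\eps}{12}\big(U''''+2U'''\p-3U'\p^3\big),\\
[B,\ck]+U'\ck=2(BU)\p+(BU)'=[\p_1,\ck].
\end{gather*}
Thus $(\p_1-B-U')\ck=\ck(\p_1-B)$, and the same identity holds with $\p$ in
place of $\ck$. It follows that $E=(2a+1)R_a'-\ck R_{a-1}$ satisfies
$\p_1E=(B+U')E$.

The derivation $\Delta=\p_1-2\eps\p_\eps-\sum_it_i\p_i$ satisfies
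$[\Delta,\p_i]=\p_i$ and $\Delta\eps=-2\eps$. By \eqref{dilaton} it kills
every $R_i$, so $\Delta E=E$. Eliminating $\p_1E$, we find
\[
\Big(1+2\eps\p_\eps+\sum_it_i\p_i\Big)E=(UE)'+\tfrac{\eps}{12}E''' .
\]
Suppose that $E$ contains a monomial $\eps^gt_{i_1}\cdots t_{i_n}$, and choose
one with $(g,n)$ lexicographically least. Let $n_0\le n$ be its exponent of
$t_0$. Since $U=t_0+\cdots$, comparing coefficients of this monomial gives
$1+2g+n=1+n_0$. So the monomial is $t_0^n$. But on the $t_0$-axis, where
$\eps=0$, the string equation gives $R_a=t_0^{a+1}/(a+1)!$. There
$E=\big((2a+1)-2a-1\big)t_0^a/a!=0$, which is a contradiction.
\end{proof}

\subsection{Virasoro algebras}

For $a\ge0$ put $D_a=(2a+1)!!\,\p_a$ and
$q_a=(t_a-\delta_{a,1})/(2a-1)!!$, and put $D_{-1}=0$. For $n\ge-1$ let
\[
L_n=\frac1{2^{n+1}}\Bigg(\sum_{a\ge0}q_aD_{a+n}
+\frac{\eps}{2}\sum_{\substack{i,j\ge0\\ i+j=n-1}}D_iD_j
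+\delta_{n,-1}\frac{t_0^2}{2\eps}+\frac{\delta_{n,0}}{8}\Bigg).
\]
These operators satisfy $[L_m,L_n]=(m-n)L_{m+n}$; see \cite{DVV,Ge}.

\begin{lm}\label{point}
For all $n\ge-1$ we have $L_nZ=0$.
\end{lm}

\begin{proof}
Let $V_n=2^{n+1}\eps Z^{-1}L_nZ\in\ca$. The string equation says that
$V_{-1}=0$. Introduce
\[
D=\sum_{a\ge0}z^{-a-1}D_a,\qquad \phi=DF+\sum_{a\ge0}q_az^a,\qquad
V=\tfrac12\big(\phi^2+\eps D^2F\big)+\frac{\eps}{8z}.
\]
By the dimension constraint, each monomial in $\eps$ and the $t_a$ has a
Laurent polynomial in $z$ as its coefficient, so the products are defined.
For $n\ge-1$, the coefficient of $z^{-n-1}$ in $V$ is $V_n$.

Put $S=\phi'=\sum_{a\ge-1}(2a+1)!!\,R_az^{-a-1}$ and $Q=\ck-z\p$.
Lemma~\ref{lenard} says that $QS=0$. Using $\phi'=S$ and $DU=S'$, we get
\begin{align*}
Q(\phi S)&=[Q,\phi]S=\eps SS''+\tfrac{3\eps}{4}(S')^2+(2U-z)S^2,\\
Q(DS)&=[Q,D]S=-2(S')^2-SS''.
\end{align*}
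Since $V'=\phi S+\frac{\eps}{2}DS$, it follows that
\[
QV'=\tfrac{\eps}{2}SS''-\tfrac{\eps}{4}(S')^2+(2U-z)S^2,
\qquad (QV')'=2S\cdot QS=0 .
\]
The coefficient of $z^{-n-1}$ in the last equation is the first of the
identities
\begin{equation}\label{two}
V_{n+1}'''=(\ck V_n')',\qquad V_{n+1}'=XV_{n+1}+2(n+2)V_n .
\end{equation}
The second is $L_{-1}L_{n+1}Z=-(n+2)L_nZ$, because
$L_{-1}(WZ)=(XW-W')Z$ for any $W$.

Suppose that $V_n$ is independent of $\mathbf t$, as $V_{-1}$ is. Then
\eqref{two} gives $X^3V_{n+1}=V_{n+1}'''=0$. Applying \eqref{top} to each
homogeneous part shows that $V_{n+1}$ is independent of $\mathbf t$. The
second identity now gives $V_n=0$, and the lemma follows by induction.
\end{proof}

We return to an arbitrary $G$. Let $L_n^{(\alpha)}$ be the operator $L_n$ in
the variables $t_a=\tu_a^\alpha$. These are $r$ commuting copies of half of
the Virasoro algebra.

To define the operators of the Virasoro conjecture, take a basis $\{h_m\}$ of
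$\ch$ with $h_0=1$. Let $t_a^m$ be the corresponding variables, and put
$D_{a,m}=(2a+1)!!\,\p/\p t_a^m$ and $D_{-1,m}=0$. Summing over repeated
indices $m$ and $k$, set
\begin{align*}
2^{n+1}L_n^G={}&-D_{n+1,0}+\sum_{a\ge0}\frac{t_a^m}{(2a-1)!!}D_{a+n,m}
+\frac{\lambda^2}{2}\sum_{i+j=n-1}\eta^{mk}D_{i,m}D_{j,k}\\
&+\delta_{n,-1}\frac{\eta_{mk}t_0^mt_0^k}{2\lambda^2}
+\delta_{n,0}\frac r8 .
\end{align*}

The equations below cannot see a constant factor. So when we say that they
determine $Z^G$ or $\Phi^G$, we mean that $\Phi^G$ is their only solution of
the form $\Psi=\sum_{g\ge0}\lambda^{2g-2}\Psi_g(\bu)$ with every
$\Psi_g(0)=0$. We write $\Psi_{g,m}$ for the part of $\Psi_g$ of degree $m$,
and order the pairs $(g,m)$ lexicographically.

\begin{thm}\label{main}
For all $\alpha=1,\dots,r$ and all $n\ge-1$ we have
\[
L_n^{(\alpha)}Z^G=0,
\]
and these equations determine $Z^G$. Moreover, $L_n^GZ^G=0$ for all
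$n\ge-1$.
\end{thm}

\begin{proof}
By Proposition~\ref{split}, $Z^G=\prod_\alpha Z(\widetilde\bu^\alpha)$. So the
first assertion is Lemma~\ref{point}.

Consider the equation $e^{-\Psi}L_{a-1}^{(\alpha)}e^{\Psi}=0$ in genus $g$ and
degree $m-1$. It expresses $\p\Psi_{g,m}/\p\tu_a^\alpha$ in terms of the
$\Psi_{g',m'}$ with $(g',m')<(g,m)$ and the $\p\Psi_{g,m}/\p\tu_i^\alpha$ with
$i<a$. Induction on $(g,m,a)$ gives uniqueness.

In the basis $\{f_\alpha\}$ we have $1=\sum_\alpha f_\alpha$ and
$\eta_{\alpha\beta}=\nu_\alpha\delta_{\alpha\beta}$. Substituting
$\tu_a^\alpha=\nu_\alpha^{(1-a)/3}u_a^\alpha$ term by term gives
$L_n^G=\sum_\alpha\nu_\alpha^{-n/3}L_n^{(\alpha)}$, and the last assertion
follows.
\end{proof}

\subsection{KdV hierarchies}

Let $\{e_i\}$ and $\{e^i\}$ be dual bases of $\ch$ with respect to $\eta$.
Double brackets denote derivatives of $\Phi^G$, and inside them we abbreviate
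$\tau_0(e)$ to $e$.

\begin{prop}\label{kdvG}
For all $v\in\ch$ and $a\ge1$ we have, summing over $i$ and $j$,
\begin{equation}\label{hier}
\begin{split}
(2a+1)\lambda^{-2}\ccor{\tau_a(v)e_ie^i}
={}&\ccor{\tau_{a-1}(v)e_i}\ccor{e^ie_je^j}
+2\ccor{\tau_{a-1}(v)e_ie_j}\ccor{e^ie^j}\\
&+\tfrac14\ccor{\tau_{a-1}(v)e_ie^ie_je^j}.
\end{split}
\end{equation}
Together with the equations $L_{-1}^{(\alpha)}Z^G=0$, this determines
$\Phi^G$.
\end{prop}

\begin{proof}
Take $v=f_\alpha$, $e_\beta=f_\beta$ and $e^\beta=f_\beta/\nu_\beta$. By
Proposition~\ref{split}, equation \eqref{hier} is Lemma~\ref{lenard} with
$\eps=\lambda^2/\nu_\alpha$, divided by $\lambda^4$.

Let $\Psi\ne\Phi^G$ be another solution, and let $W_{g,m}$ be the lowest
nonzero part of $W=\Psi-\Phi^G$. Write $\p_{a,\beta}=\p/\p u_a^\beta$ and
$X_\beta=\sum_au_{a+1}^\beta\p_{a,\beta}$. The string equations give
$\p_{0,\beta}W=X_\beta W$. Hence no iterated derivative of $W$ in the
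variables $u_0^\beta$ has terms below $(g,m)$.

Subtract the two copies of \eqref{hier} with $v=f_\alpha$, and take the
coefficient of $\lambda^{2g-4}$ in degree $m-1$. On the right, only the first
product contributes, through the constant genus-zero term of its second
factor. We obtain
\[
\sum_\beta\nu_\beta^{-1}
\big((2a+1)\p_{a,\alpha}X_\beta^2-\p_{a-1,\alpha}X_\beta\big)W_{g,m}=0 .
\]
This equation is homogeneous for the grading in which $u_a^\beta$ has weight
$a$. Passing to one nonzero graded part, we may assume that $W_{g,m}$ is a
polynomial. Let $u_b^\alpha$ be a variable of highest index $b$ in it, and
take $a=b+2$. The terms with $\beta\ne\alpha$ vanish. By \eqref{top}, the
remaining term is $\nu_\alpha^{-1}(2b+4)\,\p_{b,\alpha}W_{g,m}\ne0$, which is a
contradiction.
\end{proof}

\begin{rem}
Equation \eqref{hier} holds trivially for $a=0$, with the usual convention
$\ccor{\tau_{-1}(v)e}=\lambda^{-2}\eta(v,e)$. By Proposition~\ref{split} and
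Lemma~\ref{lenard}, the potential solves one KdV hierarchy in each of the $r$
sets of times $\widetilde\bu^\alpha$.
\end{rem}

\end{document}
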